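\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Pathwise uniqueness with radial drift]{Pathwise uniqueness for a
Brownian flow with radial drift and for the Keller--Segel particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian motion in $\R^n$, $n\geq2$, with a radial drift of size
$F(|x|)/|x|$, where $F$ is bounded, Lipschitz and of either sign. We show that
if $F(0)>-(n-1)/2$, then pathwise uniqueness and strong existence hold from
every initial point, the origin included. For all other $F$ there is no global
solution. The range contains attracting drifts under which the solution visits
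the singularity uncountably many times. We also prove that the planar
Keller--Segel particle system has a pathwise unique strong solution through its
binary collisions. This solution is global for every subcritical intensity once
the number of particles is large enough. Finally, for a constant outward $F$
smaller than $(n-2)/2$, we construct a continuous curve of initial points which
the flow carries into the origin.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
\label{section:introduction}

We study whether a Brownian flow with radial drift can be continued through the
origin, where its drift is singular. Let $n\geq2$, let $W_t$ be a standard
Brownian motion in $\R^n$, and let $F:[0,\infty)\to\R$ be bounded and Lipschitz.
Writing $\bu(x)=x/|x|$, we consider
\begin{equation}
\label{eq:flow}
d\phi_t(x)=\frac{F(|\phi_t(x)|)}{|\phi_t(x)|}\,\bu(\phi_t(x))\,dt+dW_t,
\qquad \phi_0(x)=x,
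\end{equation}
where the drift is taken to be $0$ at the origin. The equation can be solved
path by path until the time
\[
\tau_x=\inf\{t\geq0:\phi_t(x)=0\}.
\]

Lee, Mueller and Neuman \cite{LMN} studied this flow for $F\geq0$. They showed
that a set at positive distance from the origin is never carried into it if
$F\geq C^*n$, while a set with nonempty interior is carried into it with
positive probability if $F\leq c^*n^{3/4}$. They stop the flow at that moment.
Our question is whether $W$ determines the motion of a point from time $\tau_x$
onwards. We allow both signs of $F$, since reversing time replaces $F$ by $-F$.
Section \ref{section:setup} contains the precise definitions.

We first describe some earlier work. For constant $F$, the modulus of
$\phi_t(x)$ is a Bessel process of dimension
\[
\delta=n+2F(0).
\]
It returns to $0$ at uncountably many times when $0<\delta<2$. On each excursion
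away from $0$, the direction of $\phi_t(x)$ is a spherical Brownian motion whose
clock has already run for an infinite time. This describes the law of the
solution, but it does not tell us whether the directions are functions of $W$.
In one dimension they need not be, since a Bessel equation started from $0$ has
solutions of both signs; see Cherny \cite{Cherny}.

The motivation in \cite{LMN} comes from Schramm--Loewner evolution (SLE), which
is a complex Bessel flow. The tip of the SLE curve at time $t$ is the limit of
the inverse flow at the singularity \cite{RS}. It is therefore related to
solutions of the reversed equation which start at the singularity; see Shekhar
and Margarint \cite{SM}. Any analogue of the SLE curve for \eqref{eq:flow} leads
to the same kind of problem.

The drift $x/|x|^2$ is also the standard test case in the theory of equations
with singular drift \cite{BFGM,KV}. Strong solutions exist for drifts in $L^p$
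with $p>n$ by Krylov and R\"ockner \cite{KR}, and for drifts in $L^n$, $n\geq3$,
by Krylov \cite{Kr1}; see \cite{RZ,LZ} for critical drifts which depend on time.
Our drift just fails to belong to $L^n$. For $n\geq3$ it is covered by the
strong existence theorems for Morrey and form-bounded drifts \cite{Kr2,KM,BK},
provided that $|F|$ is below a small constant depending on $n$. Weak solutions
are known in a much larger range \cite{KV}. In the plane an arbitrarily weak
attraction brings the solution to the origin, and these strong existence
theorems do not apply.

The planar case is the basic building block of the Keller--Segel particle
system, a model of chemotaxis and of gravitation. Here $N$ particles in $\R^2$,
driven by independent Brownian motions, satisfy
\begin{equation}
\label{eq:KS}
dX^i_t=dB^i_t-\frac{\theta}{N}\sum_{j\neq i}
\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt,\qquad i=1,\dots,N.
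\end{equation}
The Keller--Segel equation, which is the mean field limit, is subcritical for
$\theta<2$. Fournier and Jourdain \cite{FJ}, whose parameter is
$\chi=4\pi\theta$, showed that pairs of particles collide with positive
probability for every $\theta>0$. For $\theta<N/2$ they constructed weak
solutions up to the first triple collision. For $N\geq3$ they showed that this
time is infinite exactly when $\theta\leq2(N-2)/(N-1)$, and for $N=2$ they
proved uniqueness in law. Cattiaux and P\'ed\`eches \cite{CP} and Fournier and
Tardy \cite{FT} studied the system by means of Dirichlet forms. As far as we
know, pathwise uniqueness across a collision has not been proved for any
$\theta>0$, even for two particles.

We can now state our results. The first one says that the noise determines the
solution of \eqref{eq:flow} whenever there is a solution.

\begin{theorem}
\label{thm:main}
Let $n\geq2$, let $F$ be bounded and Lipschitz, and let $x\in\R^n$.
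\begin{enumerate}
\item[(i)] If $F(0)>-(n-1)/2$, then \eqref{eq:flow} has a strong solution on
$[0,\infty)$, and pathwise uniqueness holds.
\item[(ii)] If $F(0)\leq-(n-1)/2$, then \eqref{eq:flow} has no weak solution on
$[0,\infty)$.
\end{enumerate}
\end{theorem}

The second result covers the whole range in which solutions of \eqref{eq:KS}
were constructed in \cite{FJ}. For $I\subset\{1,\dots,N\}$ let $\bar X^I$ be the
mean of the particles in $I$, and let $R_I=\sum_{i\in I}|X^i-\bar X^I|^2$. Let
$T_l$ be the first time that $R_I\leq1/l$ for some $I$ with three elements. The
time of the first triple collision is $T_*=\lim_{l\to\infty}T_l$, with
$T_*=\infty$ if $N=2$.

\begin{theorem}
\label{thm:KS}
Let $N\geq2$ and $0<\theta<N/2$, and suppose that the initial positions are
distinct. Then \eqref{eq:KS} has a strong solution on $[0,T_*)$, and pathwise
uniqueness holds there. If $N\geq3$ and $0<\theta\leq2(N-2)/(N-1)$, this
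solution is defined for all times.
\end{theorem}

In particular, for each $\theta<2$ the system is globally well posed in the
strong sense as soon as $N\geq(4-\theta)/(2-\theta)$.

The last result returns to the outward flow of \cite{LMN}. It gives an analogue
of the SLE curve.

\begin{theorem}
\label{thm:curve}
Let $n\geq3$, let $F$ be a constant $a\in(0,(n-2)/2)$, and put
$k=\frac12+\frac{n-2}{4a}>1$. There is a process $\gamma:[0,\infty)\to\R^n$,
locally H\"older continuous of every order less than $(k-1)/(2k)$, with the
following properties. For each $t>0$ and $y\neq0$, the point $\phi_t^{-1}(y)$
exists almost surely and
\[
E\,|\phi_t^{-1}(y)-\gamma(t)|^{2k}\leq(1+2a)^k|y|^{2k}.
\]
For each $t$ we have $\tau_{\gamma(t)}=t$ almost surely. Almost surely,
$\tau_{\gamma(t)}\leq t$ for all $t$.
\end{theorem}

The difficulty in Theorems \ref{thm:main} and \ref{thm:KS} is that the drift
separates nearby points at a rate of order $|x|^{-2}$. The time integral of this
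rate diverges at every visit to the origin, so Gronwall's lemma is of no use. We
construct instead a function of two solutions which vanishes only when they
agree and which is a supermartingale. For $1<\delta<2$ it is a corrected power
of the distance after a Zvonkin transformation \cite{Zv}, and finding the
correction is the main step. Near the diagonal it has the form used by Baxendale
and Stroock \cite{BS} for two-point motions of smooth flows.

All uniqueness statements concern adapted solutions from a given initial point.
We do not treat the generalized solutions which can be defined for
$0<\delta\leq1$ (see \cite{FJ} for $n=2$), or the continuation of
\eqref{eq:KS} after a triple collision.

\section{Precise setup of the flow}
\label{section:setup}

We work on a filtered probability space which satisfies the usual conditions,
and $W$ is a Brownian motion for the filtration. A solution of \eqref{eq:flow}
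or \eqref{eq:KS} is a continuous adapted process for which the drift terms are
absolutely integrable on compact time intervals and the integrated equation
holds. It is strong if it is adapted to the completed filtration of the noise.
By the Yamada--Watanabe theorem, weak existence and pathwise uniqueness give a
strong solution, which is a measurable function of the initial point and the
noise \cite[Chapter 21]{Kal}. We use $C$ and $c_0$ for positive constants which
may change from line to line.

Put
\[
a=-F(0),\qquad \delta=n-2a,\qquad m=1-\frac\delta2=a-\frac{n-2}2 .
\]
Thus $a>0$ means attraction, and the hypothesis of Theorem \ref{thm:main}(i) is
$\delta>1$, or equivalently $m<1/2$. We will study equations of the form
\begin{equation}
\label{eq:X}
dX_t=-a\frac{X_t}{|X_t|^2}\,dt+f_t\,dt+dW_t,
\end{equation}
where $f$ is bounded and progressively measurable. Equation \eqref{eq:flow} is
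of this form, with $f_t=f(X_t)$ and $f(x)=(F(|x|)-F(0))x/|x|^2$.

By the occupation time formula for its first coordinate, a solution of
\eqref{eq:X} spends zero Lebesgue time at the origin. If $f=0$, It\^o's formula
then shows that $|X|^2$ is a squared Bessel process of dimension $\delta$.
Comparison with the process started from $0$ gives, for $\delta>1$,
\begin{equation}
\label{eq:moment}
E|X_t|^{-\nu}\leq Ct^{-\nu/2},\qquad 0<\nu<\min(\delta,2),
\end{equation}
uniformly in $X_0$. By Girsanov's theorem, for any bounded $f$ and the same
$\nu$,
\begin{equation}
\label{eq:integrable}
\int_0^t|X_s|^{-\nu}\,ds<\infty\quad\text{almost surely.}
\end{equation}
This also holds for solutions defined up to a stopping time. The next lemma is
known (compare \cite{FJ,KV}), and we include its short proof.

\begin{lemma}
\label{lem:weak}
If $\delta>1$, then \eqref{eq:X} with $f=0$ has a weak solution from every
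point.
\end{lemma}

\begin{proof}
Let $X^\eta$ have drift $-ax/u$, where $u=|x|^2+\eta^2$ and $0<\eta<1$. Fix
$1<\nu<\min(\delta,2)$. The generator of $X^\eta$ maps $u^{1-\nu/2}$ to
\[
(1-\nu/2)\,u^{-\nu/2}\big[n-(2a+\nu)|x|^2/u\big]\geq c_0u^{-\nu/2}.
\]
Since $E|X^\eta_t|^2$ is bounded uniformly in $\eta$, so is
$E\int_0^tu(X^\eta_s)^{-\nu/2}ds$. Hence the drifts are bounded in $L^\nu$, and
the laws of $(X^\eta,W)$ are tight as $\eta\to0$. By Fatou's lemma a limit
process spends no time at $0$. By uniform integrability it solves the equation.
\end{proof}

Next we describe the motion of two points. For $(x,x')\in\R^{2n}$ write
\[
r=|x|,\quad r'=|x'|,\quad S=r^2+r'^2,\quad D=|x-x'|,\quad
\rho=\frac D{\sqrt S},\quad \be=\frac{x-x'}D,
\]
with $\rho=0$ if $S=0$. Let $\nabla_+=\nabla_x+\nabla_{x'}$. Two solutions of
\eqref{eq:X} with $f=0$ and the same noise have the generator
\[
L=\frac12\nabla_+\cdot\nabla_+-a\frac x{r^2}\cdot\nabla_x
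-a\frac{x'}{r'^2}\cdot\nabla_{x'} .
\]

\begin{lemma}
\label{lem:ito}
Let $\delta>1$ and $\alpha>\max(2m,0)$. Let $U$ be homogeneous of degree
$\alpha$ on $\R^{2n}$, locally Lipschitz away from $0$, and $C^2$ where
$rr'\neq0$. Suppose that $|\nabla^2U|\leq C(1/r+1/r')$ on $\{S=1\}$. If $X,X'$
solve \eqref{eq:X} with the same $W$ and with bounded $f,f'$, then
\[
dU(X,X')=\big(LU+f\cdot\nabla_xU+f'\cdot\nabla_{x'}U\big)dt+\nabla_+U\cdot dW.
\]
If $U$ also depends smoothly on a continuous increasing parameter, with bounds
which are locally uniform in the parameter, the usual extra term is added.
\end{lemma}

\begin{proof}
We may stop so that $S$ is bounded. Multiply $U$ by a smooth function of
$S/\eta^2$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. The set
$\{rr'=0\}$ has codimension $n\geq2$, so the distributional Hessian of the
product is its pointwise Hessian. Its mollifications have bounded gradients, and
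Hessians bounded by $C(1/r+1/r')$. By \eqref{eq:integrable} and dominated
convergence, the formula holds for the product. Now let $\eta\to0$. By
homogeneity, the drift and the rate of quadratic variation are bounded by
$C(r^{-\nu}+r'^{-\nu})$ uniformly in $\eta$, where $\nu=\max(1,2-\alpha)$. Our
assumptions say that $\nu<\min(\delta,2)$, so \eqref{eq:integrable} applies
again.
\end{proof}

Finally we write $L$ in coordinates. Let $\varphi\in[0,\pi]$ be the angle
between $x$ and $x'$, and put
\[
\xi=\log\frac r{r'},\qquad c=\cos\varphi,\qquad w=1-c,\qquad
K=\cosh\xi-c=\frac{D^2}{2rr'} .
\]

\begin{lemma}
\label{lem:generator}
For $h\in\R$ and a smooth function $v=v(\xi,c)$,
\begin{align*}
(rr')^{1-h}L\big[(rr')^hv\big]
={}&K\big[v_{\xi\xi}+(1-c^2)v_{cc}-(n-1)cv_c-h^2v\big]\\
&+(n-2+2h)(1-c^2)v_c\\
&+2(h-m)\big(hv\cosh\xi-v_\xi\sinh\xi\big).
\end{align*}
\end{lemma}

\begin{proof}
We have $\nabla_+\log r=\bu(x)/r$, $L\log r=-m/r^2$, and
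\[
\nabla_+c=\frac{\bu(x')-c\,\bu(x)}r+\frac{\bu(x)-c\,\bu(x')}{r'} .
\]
By scaling we may evaluate at a point where $rr'=1$. With $\Lambda=\log(rr')$ we
find
\begin{gather*}
L\Lambda=-2m\cosh\xi,\qquad L\xi=2m\sinh\xi,\\
Lc=(n-2)(1-c^2)-(n-1)cK,\\
|\nabla_+\Lambda|^2=2(\cosh\xi+c),\qquad |\nabla_+\xi|^2=2K,\qquad
|\nabla_+c|^2=2K(1-c^2),\\
\nabla_+\Lambda\cdot\nabla_+\xi=-2\sinh\xi,\qquad
\nabla_+\Lambda\cdot\nabla_+c=2(1-c^2),\qquad \nabla_+\xi\cdot\nabla_+c=0.
\end{gather*}
The lemma follows from the chain rule applied to $e^{h\Lambda}v$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{section:main}

Our plan is as follows. We find a homogeneous function $V$ which vanishes only
on the diagonal $\{x=x'\}$ and satisfies $LV\leq0$. This alone is not enough,
because two solutions could separate while both are at the origin, in the way
that a reflecting process leaves a boundary point. To exclude this we need the
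degree of $V$ to exceed $2m=2-\delta$, the degree of the scale function of
$|X|$. Then Lemma \ref{lem:ito} applies, and no term is created at the origin.

Let $\alpha\geq0$ and $p>0$. We call $V:\R^{2n}\setminus\{0\}\to[0,\infty)$
\emph{$(\alpha,p)$-admissible} if it is homogeneous of degree $\alpha$ and has
the following two properties.
\begin{enumerate}
\item[(A1)] Off the diagonal, $V$ is positive and locally Lipschitz, it is
smooth where $rr'\neq0$, and $\nabla^2V=O(1/r+1/r')$ locally uniformly.
\item[(A2)] For some $\rho_0\in(0,1/2)$, on $\{\rho\leq\rho_0\}$ the ratio
$V/D^p$ is a positive smooth function of $(x+x',D,\be)$, up to and including
$D=0$.
\end{enumerate}
Since $\nabla_+$ does not act on $D$ or $\be$, an admissible function satisfies
\begin{equation}
\label{eq:adm1}
V\asymp\rho^pS^{\alpha/2},\qquad |\nabla_+V|\leq\frac{CV}{\sqrt S},\qquad
|\nabla V|\leq\frac{CV}D ,
\end{equation}
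where $\asymp$ means that the ratio is bounded above and below. On
$\{\rho\leq\rho_0\}$ the drifts at $x$ and $x'$ differ by at most $CD/S$, and
hence
\begin{equation}
\label{eq:adm2}
|LV|\leq CV/S\qquad\text{on }\{0<\rho\leq\rho_0\}.
\end{equation}

\begin{proposition}
\label{prop:V}
Let $\delta>1$. There is an $(\alpha,p)$-admissible function $V$ with
$\alpha>\max(2m,0)$ such that $LV\leq0$ wherever $rr'D\neq0$. If $n=2$ and
$a\geq0$, we may also require $\alpha\leq2p$.
\end{proposition}

We prove Proposition \ref{prop:V} in Section \ref{section:V}. It yields the
following statement, which is general enough to give Theorem \ref{thm:KS} as
well.

\begin{proposition}
\label{prop:unique}
Let $\delta>1$, and let $\sigma$ be a bounded stopping time. Suppose that $X$
and $X'$ solve \eqref{eq:X} on $[0,\sigma]$ with the same $W$, with $X_0=X'_0$,
and with bounded $f,f'$ satisfying
\begin{equation}
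\label{eq:ff}
|f_t-f'_t|\leq C\Big(\rho_t+\iota\int_0^tD_s\,ds\Big).
\end{equation}
Here either $\iota=0$, or else $\iota=1$, $n=2$ and $a\geq0$. Then $X=X'$ on
$[0,\sigma]$ almost surely.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The function $f(x)=(F(|x|)-F(0))x/|x|^2$ is bounded, and its local Lipschitz
constant at $x$ is at most $C/|x|$. Therefore $|f(x)-f(x')|\leq C\rho$, and
Proposition \ref{prop:unique} with $\iota=0$ gives pathwise uniqueness. Weak
existence follows from Lemma \ref{lem:weak} and Girsanov's theorem. The
Yamada--Watanabe theorem completes the proof.

(ii) Suppose that $\delta\leq1$ and that $X$ is a solution. After a change of
measure we may assume that $f=0$ on $[0,1]$. Until it reaches $0$, the process
$|X|$ is a Bessel process of dimension $\delta<2$, so $\tau_x<1$ with positive
probability. Since $a\neq0$, the definition of a solution gives
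$\int_0^1|X_s|^{-1}ds<\infty$. Apply It\^o's formula to $(|X|^2+\eta^2)^{1/2}$
and let $\eta\to0$. Dominated convergence gives
\[
d|X_t|=\frac{\delta-1}{2|X_t|}\,dt+d\tilde W_t
\]
for a real Brownian motion $\tilde W$. Thus
$|X_t|\leq\tilde W_t-\tilde W_{\tau_x}$ for $\tau_x\leq t\leq1$. The right side
takes negative values immediately after $\tau_x$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Restart time at the minimum of $\sigma$ and the first time that $X$ and $X'$
separate. It is then enough to show that they agree up to a stopping time which
is positive on $\{\sigma>0\}$. We may restrict to an event on which $X_0$ is
bounded. Take $V$ from Proposition \ref{prop:V}, let $\nu=\max(1,2-\alpha)$, and
put
\[
A_t=\int_0^t(r_s^{-\nu}+r_s'^{-\nu})\,ds .
\]
This is finite by \eqref{eq:integrable}. From now on all processes are stopped
at $\sigma$, or earlier if $S_t$ reaches $S_0+1$ or $A_t$ reaches a small number
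$\eta$, to be fixed below. The constants do not depend on $\eta$ or on the small
number $\varepsilon_0>0$ which we now introduce.

Let $\varepsilon_t=\varepsilon_0+\iota\int_0^tD_s\,ds$, so that
$\varepsilon_t\leq\varepsilon_0+C\eta$. Choose a smooth nondecreasing function
$\psi$ with $\psi(s)=1$ for $s\leq1$ and $\psi(s)=s$ for $s\geq2$. With
$v=VS^{-\alpha/2}$, define
\[
U=S^{\alpha/2}\varepsilon^p\,\psi(v/\varepsilon^p)
\asymp S^{\alpha/2}(\rho+\varepsilon)^p .
\]
This function is smooth near the diagonal and satisfies the hypotheses of Lemma
\ref{lem:ito}. Where $v>2\varepsilon^p$ we have $U=V$, and so $LU\leq0$. The
remaining region lies in $\{\rho\leq\rho_0\}$ if $\eta$ and $\varepsilon_0$ are
small. There we apply \eqref{eq:adm1} and \eqref{eq:adm2} to the
$(0,p)$-admissible function $v$. In both regions we obtain
\begin{gather*}
LU\leq C\varepsilon^pS^{\alpha/2-1},\qquad
\Big|\frac{\partial U}{\partial(\varepsilon^p)}\Big|\leq CS^{\alpha/2},\\
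|\nabla_+U|\leq\frac{CU}{\sqrt S},\qquad
|\nabla U|\leq\frac{CU}{(\rho+\varepsilon)\sqrt S}.
\end{gather*}
Together with \eqref{eq:ff}, the last two bounds give
\[
f\cdot\nabla_xU+f'\cdot\nabla_{x'}U
=f'\cdot\nabla_+U+(f-f')\cdot\nabla_xU\leq CU/\sqrt S .
\]
Both $S^{-1/2}dt$ and $S^{\alpha/2-1}dt$ are at most $C\,dA_t$, and
$U_0\leq C\varepsilon_0^p$. Writing $U^*_t=\sup_{s\leq t}U_s$, we conclude from
Lemma \ref{lem:ito} that
\[
U_t\leq C\varepsilon_t^p+C\eta\,U^*_t+M_t
\]
for a continuous local martingale $M$ with $M_0=0$.

If $\iota=1$, then $\alpha\leq2p$, and so
\[
D=\rho\sqrt S\leq CU^{1/p}S^{(1-\alpha/p)/2}\leq CU^{1/p}S^{-1/2}.
\]
Thus in either case $\varepsilon_t\leq\varepsilon_0+C\eta(U_t^*)^{1/p}$, and
\[
U_t\leq H_t+M_t,\qquad H_t=C\varepsilon_0^p+C(\eta+\eta^p)U^*_t .
\]
We finish as in the stochastic Gronwall lemma \cite{Sch}. Since $U\geq0$ and $H$
is continuous, adapted and increasing, Lenglart's inequality
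\cite[Proposition IV.4.7]{RY} gives
$E(U^*_\infty)^{1/2}\leq3EH_\infty^{1/2}$. Now $U$ is bounded, so for a
sufficiently small fixed $\eta$ we get
$E(U^*_\infty)^{1/2}\leq C\varepsilon_0^{p/2}$. Since $V\leq CU$, letting
$\varepsilon_0\to0$ shows that $V(X_t,X_t')=0$ up to our stopping time.
\end{proof}

\section{Proof of Theorem \ref{thm:KS}}
\label{section:KS}

Let $\mathcal O\subset(\R^2)^N$ be the open set of configurations in which at
most one pair of particles coincide. We first solve \eqref{eq:KS} in
$\mathcal O$, and then determine when the solution leaves $\mathcal O$.

\medskip
\textbf{Step 1: one colliding pair.}
Consider a configuration in $\mathcal O$ in which particles $1$ and $2$
coincide. Make the orthogonal change of variables
\[
X=\frac{X^1-X^2}{\sqrt2},\qquad
Y=\Big(\frac{X^1+X^2}{\sqrt2},X^3,\dots,X^N\Big).
\]
In a neighborhood of this configuration, \eqref{eq:KS} becomes
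\begin{equation}
\label{eq:chart}
dX=-a\frac X{|X|^2}\,dt+f(X,Y)\,dt+dW,\qquad dY=g(X,Y)\,dt+d\hat W .
\end{equation}
Here $a=\theta/N\in(0,1/2)$, the Brownian motions $W$ and $\hat W$ are
independent, and $f,g$ are smooth. We extend $f$ and $g$ to bounded Lipschitz
functions on the whole space. Since $\delta=2-2a>1$, Lemma \ref{lem:weak} and
Girsanov's theorem give a weak solution of \eqref{eq:chart}.

Take two solutions with the same noise and the same initial point, and stop them
so that they and the time are bounded. Gronwall's lemma gives
$|Y_t-Y'_t|\leq C\int_0^tD_s\,ds$. Since $D\leq C\rho$, condition \eqref{eq:ff}
holds with $\iota=1$. Proposition \ref{prop:unique} shows that $X=X'$, and then
$Y=Y'$. So \eqref{eq:chart} has a strong solution, which is pathwise unique up
to any stopping time.

\medskip
\textbf{Step 2: the solution in $\mathcal O$.}
Near a configuration without collisions the coefficients are smooth. A compact
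subset of $\mathcal O$ is therefore covered by finitely many neighborhoods in
which we have a unique strong solution. We concatenate these solutions,
restarting each time the process has moved a fixed small distance. By
\eqref{eq:moment} with $\nu=1$ and Girsanov's theorem, each piece lasts at least
a fixed time with conditional probability bounded below. So the restarts do not
accumulate in the compact set. We obtain a pathwise unique strong solution on
$[0,\zeta)$, where $\zeta$ is the limit of the exit times from a sequence of
compact sets which exhausts $\mathcal O$.

\medskip
\textbf{Step 3: clusters.}
The rest of the argument is that of \cite{FJ}. By It\^o's formula,
$\sum_i|X^i|^2$ has constant drift, so it stays bounded on $[0,\zeta\wedge t_0)$
for every $t_0$. For $|I|=k$ we have $d\langle R_I\rangle=4R_I\,dt$. While the
particles outside $I$ stay a fixed distance away from those in $I$, the drift of
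$R_I$ is
\[
d_k+O(\sqrt{R_I}),\qquad d_k=(k-1)(2-k\theta/N).
\]

We use the following observation. Suppose that $R_0>0$, that
$d\langle R\rangle=4R\,dt$, and that the drift of $R$ is $d+O(\sqrt R)$ with
$d\geq2$ whenever $R$ is below a fixed level. Then $R$ stays bounded away from
$0$ on bounded time intervals. Indeed, take a smooth function $h$ which equals
$-\log s-C\sqrt s$ near $0$ and is constant from that level on. If $C$ is large,
the drift of $h(R)$ is bounded above. Since $h$ is bounded below, $h(R)$ cannot
tend to infinity along any bounded sequence of times.

Let $I$ and $J$ be disjoint pairs. Before time $T_l$, if $R_I+R_J$ is small,
then all the other distances involving these four particles are bounded below.
The observation applies to $R_I+R_J$ with $d=2d_2=4-4a>2$. Hence the solution
remains in a compact subset of $\mathcal O$ on
$[0,\zeta\wedge T_l\wedge t_0)$, which means that $\zeta>T_l\wedge t_0$. This
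proves the first assertion.

Now let $N\geq3$ and $\theta\leq2(N-2)/(N-1)$. Then $d_N\geq2$. Also
$\theta\leq N/3$, so that $d_3\geq2$. By concavity, $d_k\geq2$ for
$3\leq k\leq N$. We claim that $R_I$ is bounded away from $0$ on
$[0,\zeta\wedge t_0)$ whenever $|I|\geq3$. For $|I|=N$ this follows directly
from the observation. Suppose that it holds for sets of size $k+1$, and stop
when the first of the corresponding processes falls to $1/l$. If $|I|=k$ and
$R_I$ is small, the other particles are then a fixed distance away, so the
observation applies to $R_I$. Letting $l\to\infty$ completes the induction.
Together with $\zeta>T_l\wedge t_0$, the claim gives $\zeta=T_*=\infty$. \qed

\section{Proof of Proposition \ref{prop:V}}
\label{section:V}

We treat separately the ranges $0\leq a\leq(n-2)/2$, $a<0$ and $0<m<1/2$. The
last one, in which the origin is visited, takes up Steps 3 to 5.

Property (A2) will always follow from one remark: if $h$ is smooth on
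$\R^n\setminus\{0\}$, then $(h(x)-h(x'))/D$ is a smooth function of
$(x+x',D,\be)$ near the diagonal. We will also use the following way of raising
the degree. Suppose that $V_0$ is $(\alpha_0,p)$-admissible and
\begin{equation}
\label{eq:strict}
LV_0\leq-c_0V_0/S\qquad\text{wherever }rr'D\neq0 .
\end{equation}
We have $LS=2\delta$ and $|\nabla_+S|^2\leq8S$. So \eqref{eq:adm1} gives
$L(V_0S^\eta)\leq(C\eta-c_0)V_0S^{\eta-1}$, which is negative for small
$\eta>0$. It is therefore enough to prove \eqref{eq:strict} with
$\alpha_0=\max(2m,0)$.

\medskip
\textbf{Step 1: the case $0\leq a\leq(n-2)/2$.}
Here $\delta\geq2$. Direct calculation gives
\[
LD^2=-4a(1-c\cosh\xi),\qquad L(r-r')^2=2(1-c)-2(\delta-1)(\cosh\xi-1).
\]
Thus $G=D^2+2a(r-r')^2$ satisfies
\begin{equation}
\label{eq:G}
LG=-4a(\cosh\xi-1)(\delta-1-c)\leq0 .
\end{equation}
The function $G$ is $(2,2)$-admissible, and we take $V=G$.

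\medskip
\textbf{Step 2: the case $a<0$.}
Let $\kappa=1+\min(1,2|a|)$, $z=\cosh\xi-1$ and $H=z+\kappa w$. Then
$K\leq H\leq2K$. Since $2m=-(n-2)-2|a|$, Lemma \ref{lem:generator} with $h=0$
gives
\begin{align*}
rr'L\log H={}&\frac{(\kappa-1)K(z-\kappa w)}{H^2}-\frac{2|a|\sinh^2\xi}H\\
&+(n-2)\frac{\kappa(c\cosh\xi-1)-\sinh^2\xi}H .
\end{align*}
We have $\sinh^2\xi=z(z+2)$, so the last term is nonpositive because
$\kappa\leq2$. Using $1/H\geq K/H^2$ in the second term, we get
\[
rr'L\log H\leq-(\kappa-1)\frac{K(H+z^2)}{H^2},\qquad
rr'|\nabla_+\log H|^2\leq C\frac{K(H+z^2)}{H^2}.
\]
Also $K(H+z^2)/H^2\asymp1+H$. Hence $rr'LH^q\leq-c_0(1+H)H^q$ for a small $q>0$.
Now let
\[
V_0=\Big(\frac H{1+H}\Big)^q
=\Big(\frac{(r-r')^2+2\kappa(rr'-x\cdot x')}{S+2\kappa(rr'-x\cdot x')}\Big)^q .
\]
This function is $(0,2q)$-admissible. It is a concave function of $H^q$, with
derivative $(1+H)^{-1-q}$. So $LV_0\leq-c_0V_0/(rr')$, which implies
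\eqref{eq:strict}.

\medskip
\textbf{Step 3: the Zvonkin transformation for $0<m<1/2$.}
Let $\beta>1$ be the positive root of
\[
\beta^2-2m\beta=n-1,
\]
and put $q=m/\beta$ and $p=2q$. The map $\Psi(x)=|x|^{\beta-1}x$ is annihilated
by the generator of one point. So $Z=\Psi(x)-\Psi(x')$ satisfies $LZ=0$, and
\[
|Z|^2=2(rr')^\beta P,\qquad P=\cosh\beta\xi-c .
\]
By Lemma \ref{lem:generator} with $h=m$, we have
$L[(rr')^mv]=(rr')^{m-1}K\cL v$, where
\begin{equation}
\label{eq:cL}
\cL v=v_{\xi\xi}-m^2v+(1-c^2)v_{cc}-(n-1)cv_c+2a\frac{1-c^2}Kv_c .
\end{equation}
For $v=P^q$ this gives
\begin{align*}
\frac{\cL P^q}{qP^{q-2}}={}&P\Big[\beta^2\cosh\beta\xi+(n-1)c-2a\frac{1-c^2}K\Big]\\
&-(1-q)\big[\beta^2\sinh^2\beta\xi+1-c^2\big]-q\beta^2P^2 .
\end{align*}
Substitute $\cosh\beta\xi=P+c$ and $n-1=(1-2q)\beta^2$. All terms without the
factor $1-c^2$ cancel. Using also
\[
2a=(\beta-1)(\beta+1-2m)=(1-q)(\beta^2-1)-q(\beta-1)^2,
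\]
we arrive at
\begin{equation}
\label{eq:factor}
\cL P^q=q(1-c^2)P^{q-2}\Big[q(\beta-1)^2-2a\Big(\frac PK-1\Big)\Big].
\end{equation}

So $|Z|^p$ has degree $2m$, and $L|Z|^p$ has the right sign except in a region
around $\{r=r'\}$. In Steps 4 and 5 we correct it, and obtain a
$(2m,p)$-admissible function $V_1$ with two properties:
\begin{enumerate}
\item[(a)] $LV_1<0$ wherever $rr'\neq0$ and $x\neq\pm x'$;
\item[(b)] $LV_1\leq-c_0V_1/S$ for all sufficiently small $\rho>0$.
\end{enumerate}

Let us check that this suffices. Take a smooth function $\Gamma$ on
$\R^{2n}\setminus\{0\}$, homogeneous of degree $2m$, which vanishes near the
diagonal and equals
\[
r^2r'^{2m-2},\qquad r'^2r^{2m-2},\qquad (r^2-r'^2)^2S^{m-2}
\]
near $\{x=0\}$, $\{x'=0\}$ and $\{x=-x'\}$ respectively. On $\{S=1\}$ the
function $L\Gamma$ is bounded, and it tends to $\delta$, $\delta$ and $8$ at
these three sets. By (a), (b) and compactness, $V_0=V_1-\epsilon\Gamma$ is
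admissible and satisfies \eqref{eq:strict} for small $\epsilon>0$. When $n=2$ we
have $2m/p=\beta<2$, so $\alpha=2m+2\eta\leq2p$ for small $\eta$.

\medskip
\textbf{Step 4: the correction for $n=2$.}
Now $m=a<1/2$. Put $\mu=\beta-1$, and note that
\[
\beta<1.62,\qquad p=\frac{2a}\beta=1-\frac1{\beta^2}.
\]
Our second function is the component $Q=Z\cdot\be$. We have $Z=\bar A(x-x')$,
where $\bar A$ is the average of the Jacobian matrix of $\Psi$ over the segment
from $x'$ to $x$. This matrix is symmetric and positive, and the ratio of its
eigenvalues is at most $\beta$. So $Q>0$, and the Kantorovich inequality gives
\begin{equation}
\label{eq:angle}
1\geq\frac{Q^2}{|Z|^2}\geq\frac{4\beta}{(1+\beta)^2}\geq0.9 .
\end{equation}

Identify $\R^2$ with $\mathbb C$. By symmetry and scaling we may take
$x=e^{(\xi+i\varphi)/2}$ and $x'=1/x$, with $\xi\geq0$. Write
\[
\sigma=\sinh\frac{\mu\xi}2,\qquad \hat\sigma=\cosh\frac{\mu\xi}2,\qquad
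\Theta=\operatorname{Im}\be^2=\frac{\sinh\xi\sin\varphi}K\in[0,1].
\]
Then $D^2=2K$ and
\begin{equation}
\label{eq:ratio}
\frac Z{x-x'}=\hat\sigma+\sigma\,\frac{\sinh\xi-i\sin\varphi}K .
\end{equation}
The drift of $x-x'$ is $a\,\overline{(x-x')}$, so $\be$ rotates with angular
velocity $-a\Theta$. Since $LZ=0$ and $\nabla_+\be=0$, it follows from
\eqref{eq:ratio} that
\[
Q\,LQ=2a\big(\sigma\hat\sigma\,\Theta\sin\varphi+\sigma^2\Theta^2\big).
\]
The Jacobian of $\Psi$ at $x$ maps $\be$ to
$\frac12r^\mu\big((\beta+1)\be+\mu\,\bu(x)^2\bar\be\big)$. Therefore
\begin{align*}
\nabla_+Q&=(\beta+1)\sigma\,\be+\mu(\sigma c+i\hat\sigma\sin\varphi)\,\bar\be,\\
|\nabla_+Q|^2&=2(\beta^2+1)\sigma^2+\mu^2\sin^2\varphi\\
&\qquad+2(\beta^2-1)\big(\sigma^2c\operatorname{Re}\be^2
+\sigma\hat\sigma\,\Theta\sin\varphi\big).
\end{align*}
Introduce
\[
s=e^{-\mu\xi/2}\sigma\,\frac{\sinh\xi}K,\qquad
0\leq s\leq\tfrac12(1-e^{-\xi})\coth\tfrac\xi2\leq1 .
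\]
Using $\hat\sigma=\sigma+e^{-\mu\xi/2}$, we obtain
\begin{align}
\label{eq:LQ}
\frac{2Q^2}p\,\frac{LQ^p}{Q^p}&=2Q\,LQ-(1-p)|\nabla_+Q|^2\\
&=\sigma^2\Pi+\sin^2\varphi\,\big[2p\mu s-(1-p)\mu^2\big],\notag
\end{align}
where
\[
\Pi=2p\big(\mu\Theta\sin\varphi-c\operatorname{Re}\be^2\big)+4a\Theta^2+2p-4 .
\]
By the Cauchy--Schwarz inequality and the concavity of the square root,
\[
\mu\Theta\sin\varphi-c\operatorname{Re}\be^2\leq\sqrt{\mu^2\Theta^2+1-\Theta^2}
\leq\mu+\frac{(1-\mu^2)(1-\Theta^2)}{2\mu}.
\]
Since $2p\beta=4a$ and $p(1-\mu^2)/\mu=\beta+1-4a$, this yields
\[
\Pi\leq8a-4+(\beta+1-8a)(1-\Theta^2)\leq\max(8a-4,\beta-3)<0 .
\]

Next, \eqref{eq:ratio} gives $P/K=|Z|^2/D^2\geq(1+s)^2$. As $0\leq s\leq1$, we
get $1-K/P\geq3s/4$. By \eqref{eq:factor} and \eqref{eq:angle},
\begin{align}
\label{eq:LZ}
\frac{2Q^2}p\,\frac{L|Z|^p}{|Z|^p}
&=\frac{Q^2}{|Z|^2}\sin^2\varphi\,\Big[p\mu^2\frac KP-4a\Big(1-\frac KP\Big)\Big]\\
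&\leq\sin^2\varphi\,\big[p\mu^2-2.7as\big].\notag
\end{align}
For $0<\epsilon<1$ let $V_1=|Z|^{p(1-\epsilon)}Q^{p\epsilon}$. This function is
$(2m,p)$-admissible. The geometric mean is concave, so \eqref{eq:LQ} and
\eqref{eq:LZ} give
\[
\frac{2Q^2}p\,\frac{LV_1}{V_1}\leq\epsilon\sigma^2\Pi+\sin^2\varphi\,
\Big[(p-\epsilon)\mu^2+\big(2\epsilon p\mu-2.7a(1-\epsilon)\big)s\Big].
\]
When $\epsilon=p$, the coefficient of $s$ is $a\beta^{-2}(8a\mu-2.7)$. It is
negative, because $8a\mu<2.48$. Choosing $\epsilon$ slightly larger than $p$, we
get
\[
LV_1\leq-c_0V_1\,\frac{\sigma^2+\sin^2\varphi}{Q^2}.
\]
This proves (a). Near the diagonal $\sigma^2+\sin^2\varphi\asymp Q^2$, which
proves (b).

\medskip
\textbf{Step 5: the correction for $n\geq3$.}
We use the variables $z=\cosh\beta\xi-1$ and $w$, so that $P=z+w$. Put
\begin{gather*}
s=\frac zP\in[0,1],\qquad \omega=\frac w2\in[0,1],\qquad b=\frac1\beta,\qquad
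\ell=1-b^2,\qquad k=1-\ell s,\\
\kappa=2ab^2=(1-b)(1-2q+b)=(1-q)\ell-q(1-b)^2 .
\end{gather*}
We have $b>2q$ because $m<1/2$, and $1-2q=(n-1)b^2\geq2b^2$. Consequently
\begin{equation}
\label{eq:range}
0<q<\tfrac14,\qquad \tfrac12+q\leq\ell<1 .
\end{equation}
Since $\cosh\xi-1\leq b^2z$, we have $K\leq Pk$. So for any $v$ with $v_w\geq0$,
\eqref{eq:cL} gives $b^2\cL v\leq\bar\cL v$, where
\begin{align*}
\bar\cL={}&z(z+2)\partial_z^2+(z+1)\partial_z-q^2+b^2w(2-w)\partial_w^2\\
&+\Big[(1-2q)(1-w)-\frac{\kappa w(2-w)}{Pk}\Big]\partial_w .
\end{align*}
Define
\[
d=(1-q)\ell-\frac\kappa k=q(1-b)^2\Big(1-\frac{\lambda s}k\Big),\qquad
\lambda=\frac{(1-2q+b)(1+b)}q .
\]
Using $b>2q$ and $(1-4q)^2\geq0$, we see that
\begin{equation}
\label{eq:lambda}
\lambda>2+\frac1q\geq10-16q .
\end{equation}

We have $\partial_zs=(1-s)/P$ and $\partial_ws=-s/P$. For a function $g(s)$, the
chain rule gives
\begin{equation}
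\label{eq:chain}
P^{1-q}\bar\cL(P^qg)=\mathcal Qg+(1-\omega)\mathcal Rg,
\end{equation}
where
\begin{align*}
\mathcal Qg&=2s(1-s)g''+\big(1-2(1-q)s\big)g',\\
\mathcal Rg&=2(1-s)\big[-\ell s^2g''-s\big((1-q)\ell+d\big)g'+qd\,g\big].
\end{align*}
In particular, with $\epsilon_1=2q^2(1-b)^2$,
\begin{equation}
\label{eq:base}
P^{1-q}\bar\cL P^q=\epsilon_1(1-\omega)(1-s)\Big(1-\frac{\lambda s}k\Big).
\end{equation}

Our correction is $\chi=(1-\omega)P^qg(s)$ with $g(s)=s^3-s$. By the product
rule,
\begin{align*}
P^{1-q}\bar\cL\chi={}&(1-\omega)\big[\mathcal Qg+(1-\omega)\mathcal Rg\big]
+\omega(1-\omega)\Big[4b^2(sg'-qg)+\frac{2\kappa g}k\Big]\\
&+(1-2q)\,\omega(1-2\omega)\,s(1+s).
\end{align*}
For this $g$ we have $sg'=2s^3+g$ and
\[
\mathcal Qg=-(1-s)-(1-2q)s(1+s)+s(1-s)\big[2-4q+(18-6q)s\big].
\]
Collecting terms,
\begin{equation}
\label{eq:chi}
P^{1-q}\bar\cL\chi=(1-\omega)(1-s)
\Big(-1+s\big[(1-\omega)\Pi_1+\omega\Pi_2\big]\Big)-J,
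\end{equation}
where
\begin{align*}
\Pi_1&=2-4q+2(1-q)\ell+(18-6q)sk+2d\big[1-q-(3-q)s^2\big],\\
\Pi_2&=2-4q+(18-6q)s-(1+s)\big[4b^2(1-q)+2\kappa/k\big],\\
J&=(1-2q)s(1+s)\big[(1-\omega)^2+\omega^2\big]-8b^2s^3\omega(1-\omega).
\end{align*}
From $1-2q\geq2b^2$ we get
\begin{equation}
\label{eq:J}
J\geq2b^2\big[s(1+s)(1-2\omega)^2+2\omega(1-\omega)s(1-s)(1+2s)\big]\geq0 .
\end{equation}

We claim that
\begin{equation}
\label{eq:Pi}
k\Pi_1\leq10-16q,\qquad k\Pi_2\leq10-16q .
\end{equation}
For the first bound, note that $kd=q(1-b)^2k-\kappa(1-k)$, and that the bracket
in $\Pi_1$ lies in $[-2,1]$. Also $(1-b)^2\leq\ell$,
$4\kappa\leq4(1-q)\ell\leq2-4q+2\ell$ and $sk^2\leq4/(27\ell)$. Thus
\begin{align*}
k\Pi_1&\leq(2-4q+2\ell)k+4\kappa(1-k)+(18-6q)sk^2\\
&\leq2-4q+2\ell+\frac{8(3-q)}{9\ell}.
\end{align*}
The right side is convex in $\ell$, so by \eqref{eq:range} it is enough to
consider $\ell=1$ and $\ell=\frac12+q$. In both cases it is convex in $q$, so it
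is enough to consider $q=0$ and $q=1/4$. At $q=0$ the two values are $20/3$ and
$25/3$, both less than $10$. At $q=1/4$ they are $49/9$ and $311/54$, both less
than $6$.

For the second bound, $\kappa\geq(1-2q)\ell$ shows that the bracket in $\Pi_2$
is at least $2-4q$. So $\Pi_2\leq16s$, and
$k\Pi_2\leq4/\ell\leq8/(1+2q)$. By convexity this is at most $10-16q$ on
$[0,1/4]$. This proves \eqref{eq:Pi}.

By \eqref{eq:range} and \eqref{eq:lambda} we can choose $\epsilon$ with
\[
\epsilon_1<\epsilon<\min\Big(\frac q2,\frac{\epsilon_1\lambda}{10-16q}\Big).
\]
Let $v=P^q+\epsilon\chi$. Since $g\leq0$ and $qg-sg'\geq-2$, we have
$v_w\geq(q-2\epsilon)P^{q-1}>0$. Combining \eqref{eq:base}, \eqref{eq:chi} and
\eqref{eq:Pi}, we obtain
\[
b^2P^{1-q}\cL v\leq-(\epsilon-\epsilon_1)(1-\omega)(1-s)-\epsilon J .
\]
Recall that $s=1$ only when $\omega=0$. By \eqref{eq:J}, the right side is
therefore negative unless $s=0$ and $\omega=1$, that is, unless $x=-x'$. For
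$\omega\leq1/4$ it is at most $-c_0$. Near the diagonal $K\asymp P$, and so
$V_1=2^q(rr')^mv$ satisfies (a) and (b). Finally,
\[
V_1=|Z|^p\Big(1-\epsilon\,s(1+s)\frac{(rr')^\beta\sin^2\varphi}{|Z|^2}\Big),
\qquad s=\frac{(r^\beta-r'^\beta)^2}{|Z|^2}.
\]
Since $\beta>1$, this formula shows that $V_1$ is $(2m,p)$-admissible. The proof
of Proposition \ref{prop:V} is complete. \qed

\section{Proof of Theorem \ref{thm:curve}}

In this section $F\equiv a$, so that the reversed flow satisfies \eqref{eq:X}
with $f=0$ and $\delta=n-2a>2$. The function $G$ of Step 1 in Section
\ref{section:V} satisfies $\nabla_+G=4a(r-r')(\bu(x)-\bu(x'))$ and
$G\geq2rr'w$. Hence
\[
|\nabla_+G|^2\leq32a^2(\cosh\xi-1)\,G .
\]
Since $k-1=(\delta-2)/(4a)$, it follows from \eqref{eq:G} that
\[
LG^k\leq kG^{k-1}(\cosh\xi-1)\big[-4a(\delta-2)+16a^2(k-1)\big]=0 .
\]
Lemma \ref{lem:ito} applies to $G^k$, and $D^2\leq G\leq(1+2a)D^2$. So the
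solutions started from any two points $y,y'$ satisfy
\begin{equation}
\label{eq:contraction}
E|X^y_t-X^{y'}_t|^{2k}\leq(1+2a)^k|y-y'|^{2k}.
\end{equation}

Fix $t>0$, and let $X^y$ be the strong solution of \eqref{eq:X} driven by the
Brownian motion $W_{t-s}-W_t$, $0\leq s\leq t$. As $\delta>2$, it does not visit
the origin at positive times. The path $s\mapsto X^y_{t-s}$ solves
\eqref{eq:flow} and ends at $y$. Thus $X^y_t=\phi_t^{-1}(y)$ for $y\neq0$.
Define $\gamma(t)=X^0_t$, and $\gamma(0)=0$. Then $\tau_{\gamma(t)}=t$ almost
surely, and \eqref{eq:contraction} gives the estimate in the theorem.

Let $t'>t$. By pathwise uniqueness, $\gamma(t')=X^y_t$, where $y$ is the
position at time $t'-t$ of the solution which defines $\gamma(t')$. This point
is independent of $(W_s)_{s\leq t}$, and $|y|^2/(t'-t)$ has the chi-squared law
with $\delta$ degrees of freedom. By \eqref{eq:contraction},
\[
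E|\gamma(t')-\gamma(t)|^{2k}\leq C(t'-t)^k .
\]
Since $k>1$, Kolmogorov's criterion gives a version of $\gamma$ with the stated
H\"older continuity. Finally, $x\mapsto\tau_x$ is lower semicontinuous, because
solutions depend continuously on $x$ while they stay away from the origin. So
the identity $\tau_{\gamma(t)}=t$ for rational $t$ implies
$\tau_{\gamma(t)}\leq t$ for all $t$. \qed

\end{document}
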